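\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\M{\mathfrak{M}}
\def\Er{\mathcal{E}}
\def\F{\mathcal{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\title{\sf Gradient descent ascent for nonconvex minimax optimization with application to the complexity of nonconvex-concave problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case complexity of the plain gradient descent ascent (GDA) method with constant step-sizes on smooth nonconvex-concave minimax problems. The known bounds for finding an $\eps$-stationary point with this method are $O(\eps^{-6})$ with exact gradients and $O(\eps^{-8})$ with stochastic gradients. We improve them to $O(\eps^{-4})$ and $O(\eps^{-6})$, and we show that no choice of the two step-sizes does better. The upper and lower bounds agree, up to an absolute constant, in every parameter of the problem. The $O(\eps^{-6})$ bound also holds for nonsmooth weakly convex-concave problems. For smooth problems that are strongly concave in the inner variable, with condition number $\kappa$, we prove global convergence when the ratio of the step-sizes is of order $\kappa$, in place of the usual $\kappa^2$. If the data are semi-algebraic and a cluster point exists, the whole sequence converges. The upper bounds all come from one merit function, which resembles the Douglas-Rachford merit function of Li and Pong and is averaged over the past iterates.
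\end{abstract}

\section{Introduction}

Adversarial training, distributionally robust learning and the Lagrangian treatment of constraints all lead to problems of the form
\begin{equation}\label{P}
\min_{x\in X}\ \max_{y\in Y}\ f(x,y),
\end{equation}
where $f$ is concave in $y$ but not convex in $x$. A global solution is out of reach in general. One therefore looks for an $\eps$-stationary point of $\Phi:=\max_{y\in Y}f(\cdot,y)$, with stationarity measured by the gradient of a Moreau envelope of $\Phi$ as in \cite{DD19}.

The gradient descent ascent (GDA) method is the simplest algorithm for \eqref{P}. It takes a projected gradient step of size $\alpha$ in $x$ and a projected gradient step of size $\beta$ in $y$. It has no inner loop, keeps no auxiliary variable, and needs one (possibly stochastic) gradient per iteration. It can cycle even on bilinear problems, so its guarantees depend on a separation $\alpha\ll\beta$ of the two step-sizes.

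The basic results are due to Lin, Jin and Jordan \cite{LJJ20}. For smooth $f$ that is Lipschitz in $x$, they take $\beta/\alpha$ of order $\eps^{-4}$ and obtain $O(\eps^{-6})$ iterations with exact gradients and $O(\eps^{-8})$ with stochastic gradients. The bound for nonsmooth $f$ is $O(\eps^{-8})$ \cite{LJJ25}. For smooth $f$ that is strongly concave in $y$ with condition number $\kappa$, they take $\beta/\alpha$ of order $\kappa^2$. This leaves the following question:
\begin{quote}
\emph{How far apart must the two step-sizes of GDA be, and what is the complexity of the method when they are chosen in the best way?}
\end{quote}
The orders in \cite{LJJ20} were obtained again for alternating steps in \cite{BB23}, and for extragradient and optimistic steps in \cite{MDLM22}. It was also shown in \cite{MDLM22} that $\eps^{-6}$ is sharp for the step-sizes used in these analyses, which does not exclude better step-sizes. In the strongly concave case, a ratio of order $\kappa$ is necessary and sufficient for \emph{local} convergence \cite{LFDJ22}, and the global question was left open there. Better bounds have been reached by changing the algorithm. Smoothed GDA adds a proximal term centered at a moving average and needs $O(\eps^{-4})$ exact gradients \cite{ZXSL20,LZS25}; see also \cite{YOLH22}. Inexact proximal point methods need $O(\eps^{-6})$ stochastic gradients \cite{RLLY22,ZAG22}, or $\tilde O(\eps^{-3})$ exact gradients when the inner solver is accelerated \cite{TJNO19}. We are not aware of an improvement of the orders in \cite{LJJ20} for GDA itself.

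The analyses of GDA just mentioned show that $y^t$ is nearly a best response to $x^t$. We take a different route, through a merit function, as in the work of Li and Pong \cite{LP16} on the Douglas-Rachford method for minimizing a nonconvex sum $h_1+h_2$. They follow the merit function
\begin{equation}\label{DR}
h_1(y)+h_2(z)+\frac1{2\gamma}\left(\|x-y\|^2-\|x-z\|^2\right),
\end{equation}
in which the objective is corrected by a \emph{difference} of squared distances. One of the three updates raises \eqref{DR}, and below a step-size threshold the other two pay for the rise. We likewise correct $f(x^t,y^t)$ by a difference of squares. In \cite{LP16} the rise is bounded through the Lipschitz continuity of $\nabla h_1$, which ties the ascending variable to a descending one. There is no such tie in \eqref{P}. Our replacement for it is to average the corrected values over the past and to add the mean squared distance from $x^t$ to the earlier iterates (Definition~\ref{def:M}). The resulting function decreases, up to a small error, as soon as the $y$-iterates have done nearly as well over the recent past as any \emph{fixed} point of $Y$. This is much weaker than being a best response at each iteration.

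To state the results, let $L$ be the Lipschitz modulus of $\nabla f$, $D$ the diameter of $Y$, $\Delta$ the initial gap in $\Phi$, and $\sigma^2$ the variance of the gradients. For $\eps\le LD/32$ and $\Delta\ge 8\eps^2/L$, we prove that the worst-case complexity of GDA with the best constant step-sizes is
\begin{equation}\label{main}
\Theta\left(\frac{L^3D^2\Delta}{\eps^4}\left(1+\frac{\sigma^2}{\eps^2}\right)\right).
\end{equation}
It is attained with $\beta/\alpha$ of order $L^2D^2/\eps^2$, and $f$ need not be Lipschitz in $x$. Thus plain stochastic GDA, with one sample per iteration, matches the multi-loop bounds of \cite{RLLY22,ZAG22}. The same argument gives $O(\eps^{-6})$ for nonsmooth problems, and global convergence for $\beta/\alpha\ge 9\kappa$ in the smooth strongly concave case.

Section~\ref{sec2} fixes the notation and contains two lemmas. Section~\ref{sec3} introduces the merit function and proves the general convergence results. Section~\ref{sec4} derives the complexity bounds and the matching lower bound, and Section~\ref{sec5} closes with some open points.

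\section{Notation and preliminaries}\label{sec2}

All norms are Euclidean, and $P_S$ is the projection onto a closed convex set $S$. Let $\Phi:\R^n\to(-\infty,\infty]$ be proper and closed, and suppose that $\Phi+\frac L2\|\cdot\|^2$ is convex for some $L>0$. Its Moreau envelope with parameter $\frac1{2L}$ is
\begin{equation}\label{Psi}
\Psi(x):=\min_w\left\{\Phi(w)+L\|w-x\|^2\right\}.
\end{equation}
The minimizer $\hat x$ is unique, $\Psi$ is continuously differentiable, and $\nabla\Psi(x)=2L(x-\hat x)\in\partial\Phi(\hat x)$; see \cite{DD19}. Monotonicity of $\partial\Phi+L\,{\rm Id}$ gives $2\la \hat x-\hat w,x-w\ra\ge\|\hat x-\hat w\|^2$, and so $\nabla\Psi$ is $2L$-Lipschitz. We call $x$ \emph{$\eps$-stationary} if $\|\nabla\Psi(x)\|\le\eps$. This is the notion used for concave problems in \cite{LJJ20}. Note that $\nabla\Psi(x)=0$ if and only if $0\in\partial\Phi(x)$.

We will use the following form of the \L ojasiewicz inequality; see \cite{BDL07}.

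\begin{proposition}{\bf (\L ojasiewicz inequality)}\label{prop:KL}
Let $\Psi:\R^n\to\R$ be continuously differentiable and semi-algebraic, and let $x^*\in\R^n$. Then there are $r,C>0$ and $\vartheta\in[\frac12,1)$ such that $\max\{\Psi(x)-\Psi(x^*),0\}^{\vartheta}\le C\|\nabla\Psi(x)\|$ whenever $\|x-x^*\|\le r$.
\end{proposition}

The first lemma turns approximate minimality into approximate stationarity.

\begin{lemma}\label{lem:approx}
Let $K\ge L/2$, and suppose that $\Phi(w)\le\Phi(x)+K\|x-w\|^2+\delta$ for all $x$. Then $\|\nabla\Psi(w)\|^2\le16K\delta$.
\end{lemma}
\begin{proof}
Put $d=\|\hat w-w\|$. The function $\psi=\Phi+L\|\cdot-w\|^2$ is strongly convex with modulus $L$ and is minimized at $\hat w$, so $\psi(\hat w)\le\Phi(w)-\frac L2d^2$. For $\theta\in[0,1]$ and $x=w+\theta(\hat w-w)$, it follows that
\[
\Phi(x)\le\psi(x)-\tfrac L2\theta^2d^2\le\Phi(w)-\tfrac L2\theta d^2-\tfrac L2\theta(1-\theta)d^2-\tfrac L2\theta^2d^2=\Phi(w)-L\theta d^2 .
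\]
Hence $L\theta d^2\le K\theta^2d^2+\delta$. The choice $\theta=\frac L{2K}$ gives $4L^2d^2\le16K\delta$.
\end{proof}

For $p\in(0,1)$, we define the geometric weights
\begin{equation}\label{weights}
w_{t,0}:=(1-p)^t,\qquad w_{t,s}:=p(1-p)^{t-s}\quad(1\le s\le t).
\end{equation}
They satisfy $\sum_{s=0}^tw_{t,s}=1$, and $w_{t+1,s}=(1-p)w_{t,s}$ for $s\le t$. The second lemma controls noise against a comparison point that may depend on the future. It is a discounted version of the auxiliary sequence argument in \cite{NJLS09}.

\begin{lemma}\label{lem:noise}
Let $\{\F_t\}$ be a filtration. Let $z^t$ be square integrable and $\F_t$-measurable, and let $\eta^t$ be $\F_{t+1}$-measurable with $\E[\eta^t|\F_t]=0$ and $\E\|\eta^t\|^2\le\sigma^2$. For $c>0$, set
\[
H_t(z):=\sum_{s=0}^{t-1}w_{t,s+1}\left(\la\eta^s,z-z^s\ra-\frac c2\|z-z^s\|^2\right)-\frac c2w_{t,0}\|z-z^0\|^2 .
\]
Then $\E\max_zH_t(z)\le(1-w_{t,0})\,p\sigma^2/(2c)$.
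\end{lemma}
\begin{proof}
We can write $H_t(z)=m_t-\frac c2\|z-b^t\|^2$, where $m_t$ and $b^t$ are $\F_t$-measurable and $m_0=0$. Let $\tilde z=(1-p)b^t+pz^t$. By convexity of the squared norm,
\[
\begin{split}
H_{t+1}(z)&=(1-p)H_t(z)+p\left(\la\eta^t,z-z^t\ra-\tfrac c2\|z-z^t\|^2\right)\\
&\le(1-p)m_t+p\la\eta^t,\tilde z-z^t\ra+p\la\eta^t,z-\tilde z\ra-\tfrac c2\|z-\tilde z\|^2 .
\end{split}
\]
The last two terms add up to at most $p^2\|\eta^t\|^2/(2c)$, and the term before them has mean zero. Thus $\E m_{t+1}\le(1-p)\E m_t+p^2\sigma^2/(2c)$, and the claim follows by induction.
\end{proof}

\section{Gradient descent ascent for structured minimax problems}\label{sec3}

Throughout this section, $X\subseteq\R^n$ and $Y\subseteq\R^m$ are nonempty closed convex sets, $D\in[0,\infty]$ is the diameter of $Y$, and $f$ is continuous on $X\times Y$. We assume that there are constants $L>0$, $\mu\in[0,L]$ and $M\ge0$, and Borel maps $u,v$ of at most linear growth, such that for all $x,x'\in X$ and $y,y'\in Y$,
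\begin{gather}
-\tfrac L2\|x'-x\|^2\le f(x',y)-f(x,y)-\la u(x,y),x'-x\ra\le\tfrac L2\|x'-x\|^2+M\|x'-x\|,\label{A1}\\
-\tfrac L2\|y'-y\|^2-M\|y'-y\|\le f(x,y')-f(x,y)-\la v(x,y),y'-y\ra\le-\tfrac\mu2\|y'-y\|^2,\label{A2}\\
|f(x,y)-f(x',y)-f(x,y')+f(x',y')|\le L\|x-x'\|\|y-y'\|+M\min\{\|x-x'\|,\|y-y'\|\}.\label{A3}
\end{gather}
We require $D<\infty$ if $\mu=0$. As in \cite{Lan12}, the pair $(L,M)$ lets us treat two cases at once. In both, $f(x,\cdot)$ is concave, and strongly concave with modulus $\mu$ if $\mu>0$.
\begin{itemize}
\item \emph{Smooth case.} $\nabla f$ is $L$-Lipschitz, $(u,v)=\nabla f$ and $M=0$.
\item \emph{Nonsmooth case.} $f(\cdot,y)+\frac L2\|\cdot\|^2$ is convex, $f$ is $G$-Lipschitz in each variable, $u$ and $v$ are a subgradient in $x$ and a supergradient in $y$ of norm at most $G$, and $M=2G$.
\end{itemize}
Let $\Phi(x)=\max_{y\in Y}f(x,y)$ for $x\in X$, and $\Phi(x)=\infty$ otherwise. By \eqref{A1}, $f(\cdot,y)+\frac L2\|\cdot\|^2$ is convex on $X$, so Section~\ref{sec2} applies to $\Phi$. We assume that $\Phi_*:=\inf\Phi>-\infty$.

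\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\begin{description}
\item {\bf Gradient descent ascent method}
\item[Step 0.] Choose $(x^0,y^0)\in X\times Y$ and step-sizes $\alpha,\beta>0$.
\item[Step 1.] For $t=0,1,\ldots$, compute
\begin{equation}\label{scheme}
\left\{
\begin{aligned}
x^{t+1}&=P_X\big(x^t-\alpha\,(u(x^t,y^t)+\xi^t)\big),\\
y^{t+1}&=P_Y\big(y^t+\beta\,(v(x^t,y^t)+\zeta^t)\big).
\end{aligned}\right.
\end{equation}
\end{description}}}
\medskip

Here $\xi^t$ and $\zeta^t$ are the errors of the gradient estimates. Given the history $\F_t$, each has mean zero and second moment at most $\sigma^2$. Exact gradients correspond to $\sigma=0$. The growth assumption makes the iterates square integrable, so all expectations below are finite.

We fix a number $\nu\in[\mu,L]$ with $\nu>0$, taking $\nu=\mu$ if $D=\infty$. It plays the role of a modulus of strong concavity in the analysis and does not enter the method. Our condition on the step-sizes is
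\begin{equation}\label{steps}
\beta\le\frac1{8L},\qquad\alpha\le\frac{\nu\beta}{9L}.
\end{equation}
With the convention $0\cdot\infty=0$, we set
\begin{equation}\label{consts}
p:=4\alpha L,\qquad\Er:=3\beta(M+\sigma)^2+\tfrac12(\nu-\mu)D^2 .
\end{equation}
Then \eqref{steps} gives $\alpha\le\beta/9$, $p\le\frac1{18}$ and $p/\beta\le\frac49\nu$. The weights \eqref{weights} are always taken with this $p$.

\begin{definition}{\bf (GDA merit function)}\label{def:M}
Let $\phi_0:=\max_{y\in Y}\{f(x^0,y)+\frac49\nu\|y-y^0\|^2\}$, and for $t\ge1$ let
\begin{equation}\label{phi}
\phi_t:=f(x^t,y^t)+\frac1{4\alpha}\|x^t-x^{t-1}\|^2-\frac1{4\beta}\|y^t-y^{t-1}\|^2 .
\end{equation}
The merit function at iteration $t$ is
\begin{equation}\label{merit}
\M_t:=\bar\phi_t+\frac{2L}{1-p}A_t,\quad\mbox{where}\quad
\bar\phi_t:=\sum_{s=0}^tw_{t,s}\phi_s,\quad A_t:=\sum_{s=0}^tw_{t,s}\|x^t-x^s\|^2 .
\end{equation}
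\end{definition}

The quantity \eqref{phi} is our counterpart of \eqref{DR}. We write $\bar x^t:=\sum_{s=0}^tw_{t,s}x^s$ and $\Delta_0:=\phi_0-\Phi_*$, and we note the identity
\begin{equation}\label{var}
A_t=\|x^t-\bar x^t\|^2+\sum_{s=0}^tw_{t,s}\|x^s-\bar x^t\|^2 .
\end{equation}
The initial gap $\Delta_0$ is finite. Indeed, $\Delta_0\le\Phi(x^0)-\Phi_*+\frac49\nu D^2$. If $\nu=\mu$ and $\tilde y$ maximizes $f(x^0,\cdot)$, then strong concavity and the inequality $\frac49\|y-y^0\|^2\le\frac12\|y-\tilde y\|^2+4\|\tilde y-y^0\|^2$ give
\begin{equation}\label{gap}
\Delta_0\le\Phi(x^0)-\Phi_*+4\mu\|y^0-\tilde y\|^2 .
\end{equation}

The purpose of the difference of squares in \eqref{phi} is that the same number $\phi_{t+1}$ then appears in the estimates for both updates.

\begin{lemma}\label{lem:step}
Suppose that \eqref{steps} holds. Then for all $t\ge0$, $x\in X$ and $y\in Y$,
\begin{align}
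\phi_{t+1}-f(x,y^{t+1})&\le\frac{\|x^t-x\|^2-\|x^{t+1}-x\|^2}{2\alpha}+L\|x-x^t\|^2+\la\xi^t,x-x^t\ra+e_t,\label{X}\\
f(x^{t+1},y)-\phi_{t+1}&\le\frac{\|y^t-y\|^2-\|y^{t+1}-y\|^2}{2\beta}-\frac p\beta\|y-y^t\|^2-\la\zeta^t,y-y^t\ra+e'_t,\label{Y}
\end{align}
where $e_t:=2\alpha(M+\|\xi^t\|)^2+2\beta M^2$ and $e_t':=2\beta(M+\|\zeta^t\|)^2+4\alpha M^2+\frac12(\nu-\mu)D^2$. Moreover,
\begin{equation}\label{errs}
\E e_t+\alpha\sigma^2\le\Er,\qquad\E e_t'+\tfrac12\beta\sigma^2\le\Er .
\end{equation}
\end{lemma}
\begin{proof}
Write $a=\|x^{t+1}-x^t\|$, $b=\|y^{t+1}-y^t\|$, $u^t=u(x^t,y^t)$ and $v^t=v(x^t,y^t)$. The optimality condition of the projection onto $X$ gives
\begin{equation}\label{proj}
\frac{\|x^{t+1}-x\|^2-\|x^t-x\|^2}{2\alpha}\le\la u^t,x-x^{t+1}\ra+\la\xi^t,x-x^t\ra+\|\xi^t\|a-\frac{a^2}{2\alpha}.
\end{equation}
Using the two inequalities in \eqref{A1}, and then \eqref{A3} with $\|x-x^{t+1}\|\le\|x-x^t\|+a$, we get
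\[
\begin{split}
\la u^t,x-x^{t+1}\ra&\le f(x,y^t)-f(x^{t+1},y^t)+\tfrac L2\|x-x^t\|^2+\tfrac L2a^2+Ma\\
&\le f(x,y^{t+1})-f(x^{t+1},y^{t+1})+\tfrac L2\|x-x^t\|^2+\tfrac L2a^2+Ma+L(\|x-x^t\|+a)b+Mb\\
&\le f(x,y^{t+1})-f(x^{t+1},y^{t+1})+L\|x-x^t\|^2+La^2+Lb^2+Ma+Mb .
\end{split}
\]
By \eqref{steps}, $La^2\le\frac{a^2}{8\alpha}$ and $Lb^2\le\frac{b^2}{8\beta}$. In addition,
\[
(M+\|\xi^t\|)a\le\frac{a^2}{8\alpha}+2\alpha(M+\|\xi^t\|)^2,\qquad Mb\le\frac{b^2}{8\beta}+2\beta M^2 .
\]
After substitution in \eqref{proj}, the terms in $a^2$ and $b^2$ add up to $-\frac{a^2}{4\alpha}+\frac{b^2}{4\beta}$. This proves \eqref{X}.

For the other update, the projection onto $Y$ gives
\begin{equation}\label{proj2}
\frac{\|y^{t+1}-y\|^2-\|y^t-y\|^2}{2\beta}\le\la v^t,y^{t+1}-y\ra-\la\zeta^t,y-y^t\ra+\|\zeta^t\|b-\frac{b^2}{2\beta},
\end{equation}
while \eqref{A2} and \eqref{A3} give
\[
\begin{split}
\la v^t,y^{t+1}-y\ra&\le f(x^t,y^{t+1})-f(x^t,y)-\tfrac\mu2\|y-y^t\|^2+\tfrac L2b^2+Mb\\
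&\le f(x^{t+1},y^{t+1})-f(x^{t+1},y)-\tfrac\mu2\|y-y^t\|^2+La\|y-y^t\|+\tfrac L2a^2+Lb^2+Ma+Mb .
\end{split}
\]
We now use $\frac L2a^2\le\frac{a^2}{16\alpha}$ and $Lb^2\le\frac{b^2}{8\beta}$, together with
\begin{gather*}
La\|y-y^t\|\le\frac{a^2}{8\alpha}+2\alpha L^2\|y-y^t\|^2,\qquad Ma\le\frac{a^2}{16\alpha}+4\alpha M^2,\\
(M+\|\zeta^t\|)b\le\frac{b^2}{8\beta}+2\beta(M+\|\zeta^t\|)^2 .
\end{gather*}
After substitution in \eqref{proj2}, the terms in $a^2$ and $b^2$ add up to $\frac{a^2}{4\alpha}-\frac{b^2}{4\beta}$. By \eqref{steps} we have $2\alpha L^2+\frac p\beta\le\frac{17\alpha L}{4\beta}\le\frac\nu2$, and so
\[
\left(2\alpha L^2-\tfrac\mu2\right)\|y-y^t\|^2\le-\tfrac p\beta\|y-y^t\|^2+\tfrac12(\nu-\mu)D^2 .
\]
This proves \eqref{Y}. Finally, $\E(M+\|\xi^t\|)^2$ and $\E(M+\|\zeta^t\|)^2$ are at most $(M+\sigma)^2$. Since $\alpha\le\beta/9$, we obtain \eqref{errs} from $\frac13+2\le3$ and $2+\frac49+\frac12\le3$.
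\end{proof}

\begin{theorem}{\bf (Descent of the merit function)}\label{thm:descent}
Suppose that \eqref{steps} holds. Then for all $t\ge0$,
\begin{equation}\label{descent}
\E\M_{t+1}\le\E\M_t-pL\,\E A_t+2p\Er,\qquad\E\M_t\ge\E\Psi(x^t)-pt\,\Er .
\end{equation}
Consequently, for all $T\ge1$,
\begin{equation}\label{sumA}
L\sum_{t=0}^{T-1}\E A_t\le\frac{\Delta_0}p+3T\Er .
\end{equation}
\end{theorem}
\begin{remark}
If $M=\sigma=0$ and $\nu=\mu>0$, then $\Er=0$, and $\{\M_t\}$ is nonincreasing and bounded below. The proof compares $x^{t+1}$ with earlier iterates, a device familiar from last-iterate bounds for convex subgradient methods \cite{SZ13}. Geometric weights have been used in nonconvex optimization in \cite{ZC24} and in smoothed GDA \cite{ZXSL20}. There they are part of the algorithm, whereas here they occur only in the analysis.
\end{remark}
\begin{proof}
We begin with the discounted regret of the $y$-iterates,
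\[
R_t:=\sup_{y\in Y}\sum_{s=0}^tw_{t,s}f(x^s,y)-\bar\phi_t .
\]
Multiply \eqref{Y}, written at iteration $s$, by $w_{t,s+1}$, and sum over $s=0,\ldots,t-1$. Half of the term $-\frac p\beta\|y-y^s\|^2$ is used to form the telescoping sum
\[
\frac1{2\beta}\sum_{s=0}^{t-1}w_{t,s+1}\left((1-p)\|y^s-y\|^2-\|y^{s+1}-y\|^2\right)\le\frac p{2\beta}w_{t,0}\|y^0-y\|^2 .
\]
The other half is combined with the noise. Let $H_t$ be as in Lemma~\ref{lem:noise}, with $z^s=y^s$, $\eta^s=-\zeta^s$ and $c=p/\beta$. Then for every $y\in Y$,
\[
\sum_{s=0}^tw_{t,s}\big(f(x^s,y)-\phi_s\big)\le w_{t,0}\left[f(x^0,y)+\frac p\beta\|y-y^0\|^2-\phi_0\right]+H_t(y)+\sum_{s=0}^{t-1}w_{t,s+1}e_s' .
\]
The bracket is nonpositive because $p/\beta\le\frac49\nu$. Lemma~\ref{lem:noise} and \eqref{errs} therefore yield
\begin{equation}\label{regret}
\E R_t\le(1-w_{t,0})\Er\le\min\{1,pt\}\,\Er .
\end{equation}

Next, apply \eqref{X} with $x=x^s$, multiply by $w_{t,s}$, and sum over $s=0,\ldots,t$. Observe that
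\[
\sum_{s=0}^tw_{t,s}\|x^{t+1}-x^s\|^2=\frac{A_{t+1}}{1-p},\qquad\sum_{s=0}^tw_{t,s}f(x^s,y^{t+1})\le\bar\phi_t+R_t,
\]
where the inequality holds because $y^{t+1}$ is one of the points in the supremum defining $R_t$. Hence
\[
\phi_{t+1}-\bar\phi_t\le\frac1{2\alpha}\left(A_t-\frac{A_{t+1}}{1-p}\right)+LA_t+R_t+\la\xi^t,\bar x^t-x^t\ra+e_t .
\]
Multiply this by $p$, and use $p(\phi_{t+1}-\bar\phi_t)=\bar\phi_{t+1}-\bar\phi_t$ and $\frac p{2\alpha}=2L$. Since $2L=\frac{2L}{1-p}-\frac{2Lp}{1-p}$ and $\frac{2L}{1-p}\ge2L$, we arrive at
\[
\M_{t+1}\le\M_t-pLA_t+p\left(R_t+\la\xi^t,\bar x^t-x^t\ra+e_t\right).
\]
The inner product has mean zero, so \eqref{errs} and \eqref{regret} give the first inequality in \eqref{descent}.

For the second one, Jensen's inequality for $f(\cdot,y)+\frac L2\|\cdot\|^2$ and \eqref{var} show that $\sum_sw_{t,s}f(x^s,y)\ge f(\bar x^t,y)-\frac L2A_t$. Taking the supremum over $y$, we obtain
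\begin{equation}\label{lower}
\bar\phi_t\ge\Phi(\bar x^t)-\tfrac L2A_t-R_t .
\end{equation}
Thus $\M_t\ge\Phi(\bar x^t)+L\|x^t-\bar x^t\|^2-R_t\ge\Psi(x^t)-R_t$, and \eqref{regret} completes the proof of \eqref{descent}. Summing the first inequality in \eqref{descent}, and using $\M_0=\phi_0$ and $\Psi\ge\Phi_*$, gives \eqref{sumA}.
\end{proof}

Theorem~\ref{thm:descent} says that, on average, $x^t$ stays close to its recent past. We now show that this forces $x^t$ to be nearly stationary.

\begin{theorem}{\bf (Global stationarity estimate)}\label{thm:rate}
Suppose that \eqref{steps} holds. Then for all $T\ge1$,
\begin{equation}\label{rate}
\frac1T\sum_{t=0}^{T-1}\E\|\nabla\Psi(x^t)\|^2\le\frac{220\,\Delta_0}{\alpha T}+2500\,L\Er .
\end{equation}
\end{theorem}
\begin{proof}
Fix $x\in X$ and $t\ge1$, and let $d_s=\|x^s-x\|^2$ and $B_t=\sum_{s=0}^tw_{t,s}d_s$. From \eqref{weights},
\begin{equation}\label{B}
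w_{t,0}d_0+\sum_{s=0}^{t-1}w_{t,s+1}d_s=B_{t-1},\qquad
w_{t,0}d_0+\sum_{s=0}^{t-1}w_{t,s+1}d_{s+1}=B_t\ge(1-p)B_{t-1}.
\end{equation}
Multiply \eqref{X}, written at iteration $s$, by $w_{t,s+1}$, and sum over $s=0,\ldots,t-1$. Since $f(x,y^{s+1})\le\Phi(x)$ and $\phi_0-\Phi(x)\le\Delta_0$, the left side is at least $\bar\phi_t-\Phi(x)-w_{t,0}\Delta_0$.

By \eqref{B}, the first term on the right sums to $\frac1{2\alpha}(B_{t-1}-B_t)\le2LB_{t-1}$, and the second to at most $LB_{t-1}$. The third sums to $H_t(x)+LB_{t-1}$, where $H_t$ is now as in Lemma~\ref{lem:noise} with $z^s=x^s$, $\eta^s=\xi^s$ and $c=2L$. Put
\[
N_t:=\max_zH_t(z)+\sum_{s=0}^{t-1}w_{t,s+1}e_s .
\]
This does not depend on $x$. Since $p\sigma^2/(4L)=\alpha\sigma^2$, Lemma~\ref{lem:noise} and \eqref{errs} give $\E N_t\le\Er$. Furthermore, $p\le\frac1{18}$ and \eqref{var} give $4B_{t-1}\le\frac92B_t\le\frac92(A_t+\|x-\bar x^t\|^2)$. We conclude that for all $x\in X$,
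\begin{equation}\label{upper}
\bar\phi_t\le\Phi(x)+\tfrac92L\left(A_t+\|x-\bar x^t\|^2\right)+(1-p)^t\Delta_0+N_t .
\end{equation}
This also holds for $t=0$, with $N_0=0$.

By \eqref{lower} and \eqref{upper}, Lemma~\ref{lem:approx} applies at $w=\bar x^t$ with $K=\frac92L$ and $\delta=5LA_t+(1-p)^t\Delta_0+R_t+N_t$. So $\|\nabla\Psi(\bar x^t)\|^2\le72L\delta$. As $\nabla\Psi$ is $2L$-Lipschitz and $\|x^t-\bar x^t\|^2\le A_t$, it follows that
\begin{equation}\label{grad}
\|\nabla\Psi(x^t)\|^2\le144L\delta+8L^2A_t=728L^2A_t+144L\left((1-p)^t\Delta_0+R_t+N_t\right).
\end{equation}
Take expectations and sum over $t<T$. By \eqref{sumA} and \eqref{regret}, the sum is at most
\[
728L\left(\frac{\Delta_0}p+3T\Er\right)+144L\left(\frac{\Delta_0}p+2T\Er\right)=\frac{218\,\Delta_0}\alpha+2472\,LT\Er,
\]
which proves \eqref{rate}.
\end{proof}

When the merit function is monotone, it can be combined with the \L ojasiewicz inequality in the manner of \cite{ABS13} and \cite[Theorem~2]{LP16}. Convergence of the whole sequence was previously obtained in \cite{CZXL21} for a step-size ratio of higher order in $\kappa$.

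\begin{theorem}{\bf (Convergence of the whole sequence)}\label{thm:whole}
Suppose that $M=\sigma=0$ and $\mu>0$, and let $\kappa=L/\mu$. If $\beta\le\frac1{8L}$ and $\beta/\alpha\ge9\kappa$, then $\sum_t\|\nabla\Psi(x^t)\|^2<\infty$, and every cluster point $x^*$ of $\{x^t\}$ satisfies $0\in\partial\Phi(x^*)$. If, in addition, $f$, $X$ and $Y$ are semi-algebraic and a cluster point $x^*$ exists, then $(x^t,y^t)\to(x^*,y^*)$, where $y^*$ maximizes $f(x^*,\cdot)$ over $Y$.
\end{theorem}
\begin{proof}
Take $\nu=\mu$. Then \eqref{steps} holds and $\Er=0$, so the first assertion follows from Theorem~\ref{thm:rate}. Also $R_t\le0$ and $N_t\le0$, because the iteration is deterministic.

For the second assertion, put $\theta_t=A_t+(1-p)^t$ and $F_t=\M_t+L(1-p)^t$. Below, $C$ denotes positive constants that do not depend on $t$. We claim that for $t\ge1$,
\begin{equation}\label{four}
F_t-F_{t+1}\ge pL\theta_t,\qquad\|\nabla\Psi(x^t)\|^2+\|x^t-x^{t-1}\|^2\le C\theta_t,\qquad0\le F_t-\Psi(x^t)\le C\theta_t .
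\end{equation}
The first relation, and the lower bound in the third, come from \eqref{descent}. The second comes from \eqref{grad} and $A_t\ge p(1-p)\|x^t-x^{t-1}\|^2$. For the upper bound in the third, take $x$ in \eqref{upper} to be the minimizer in \eqref{Psi} at $x^t$. Then $\Phi(x)\le\Psi(x^t)$ and $\|x-\bar x^t\|\le\frac1{2L}\|\nabla\Psi(x^t)\|+\sqrt{A_t}\le C\sqrt{\theta_t}$, which gives the bound.

By \eqref{four}, $\theta_t\to0$ and $F_t$ decreases strictly to $\Psi(x^*)$. Let $l_t=F_t-\Psi(x^*)>0$. The function $\Psi$ is semi-algebraic by the Tarski-Seidenberg theorem. Let $r$ and $\vartheta$ be given by Proposition~\ref{prop:KL}. If $\theta_t\le1$ and $\|x^t-x^*\|\le r$, then
\[
l_t^{\vartheta}\le\max\{\Psi(x^t)-\Psi(x^*),0\}^{\vartheta}+(C\theta_t)^{\vartheta}\le C\sqrt{\theta_t}.
\]
For such $t$, concavity of $l\mapsto l^{1-\vartheta}$ and \eqref{four} give
\begin{equation}\label{length}
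\|x^t-x^{t-1}\|\le C\sqrt{\theta_t}\le C\,\frac{l_t-l_{t+1}}{l_t^{\vartheta}}\le C_0\left(l_t^{1-\vartheta}-l_{t+1}^{1-\vartheta}\right)
\end{equation}
for some constant $C_0$. Choose $t_0\ge1$ such that $\|x^{t_0}-x^*\|\le r/3$ and $C_0l_{t_0}^{1-\vartheta}\le r/3$, and such that $\theta_t\le1$ and $\|x^{t+1}-x^t\|\le r/3$ for all $t\ge t_0$. If $x^{t_0},\ldots,x^t$ lie within distance $r$ of $x^*$, then summing \eqref{length} shows that $\|x^t-x^*\|\le2r/3$, and so $\|x^{t+1}-x^*\|\le r$. By induction, \eqref{length} holds for all $t\ge t_0$. Hence $\sum_t\|x^t-x^{t-1}\|<\infty$ and $x^t\to x^*$.

Finally, \eqref{A3} and strong concavity give, for every $y\in Y$,
\[
f(x^{t+1},y)-f(x^{t+1},y^*)\le-\tfrac\mu2\|y-y^*\|^2+L\|x^{t+1}-x^*\|\|y-y^*\|\le\tfrac{L^2}{2\mu}\|x^{t+1}-x^*\|^2 .
\]
Therefore $\limsup_t\big(\phi_{t+1}-f(x^{t+1},y^*)\big)\le0$. Now \eqref{Y} with $y=y^*$ yields $\|y^{t+1}-y^*\|^2\le(1-2p)\|y^t-y^*\|^2+o(1)$, and thus $y^t\to y^*$.
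\end{proof}

\begin{remark}{\bf (Alternating updates)}
Theorems~\ref{thm:descent}--\ref{thm:whole} remain valid if the $y$-update uses an unbiased estimate of $v(x^{t+1},y^t)$. In that case \eqref{A2} produces $f(x^{t+1},y^{t+1})-f(x^{t+1},y)$ directly in the proof of \eqref{Y}, so the appeal to \eqref{A3} is not needed there. Nothing else changes.
\end{remark}

\section{Gradient descent ascent for nonconvex-concave problems}\label{sec4}

We now choose the parameters in Theorem~\ref{thm:rate}. Given $\eps>0$, let
\begin{equation}\label{beta}
\beta=\frac1{L\left(8+30000(M+\sigma)^2/\eps^2\right)},\qquad\alpha=\frac{\nu\beta}{9L}.
\end{equation}
We say that GDA \emph{reaches accuracy $\eps$ in $T$ iterations} if the left side of \eqref{rate} is at most $\eps^2$. An iterate drawn uniformly from $x^0,\ldots,x^{T-1}$ is then $\eps$-stationary in mean square.

\begin{corollary}{\bf (Complexity for concave problems)}\label{cor:concave}
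Suppose that $\mu=0$, $0<\eps\le LD$ and $\Phi(x^0)-\Phi_*\le\Delta$. Choose the step-sizes by \eqref{beta} with $\nu=\eps^2/(5000LD^2)$. Then GDA reaches accuracy $\eps$ in
\[
O\left(\frac{L^3D^2(\Delta+\eps^2/L)}{\eps^4}\left(1+\frac{(M+\sigma)^2}{\eps^2}\right)\right)
\]
iterations, where the implied constant is absolute.
\end{corollary}
\begin{proof}
Condition \eqref{steps} holds and $\Er\le\eps^2/(5000L)$, so the last term of \eqref{rate} is at most $\eps^2/2$. Moreover, $\Delta_0\le\Delta+\frac49\nu D^2\le\Delta+\eps^2/L$. It therefore suffices to take $T\ge440(\Delta+\eps^2/L)/(\alpha\eps^2)$.
\end{proof}

The same computation with $\nu=\mu$ gives the following.

\begin{corollary}{\bf (Complexity for strongly concave problems)}\label{cor:strong}
Suppose that $\mu>0$, and let $\kappa=L/\mu$. Choose the step-sizes by \eqref{beta} with $\nu=\mu$, so that $\beta/\alpha=9\kappa$. Then GDA reaches accuracy $\eps$ in
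\[
O\left(1+\frac{\kappa L\Delta_0}{\eps^2}\left(1+\frac{(M+\sigma)^2}{\eps^2}\right)\right)
\]
iterations, where $\Delta_0$ satisfies \eqref{gap}.
\end{corollary}

\begin{remark}{\bf (Comparison with existing results)}
\begin{enumerate}[{\rm(i)}]
\item Corollary~\ref{cor:concave} uses the same stationarity measure as \cite{LJJ20,LJJ25}. It replaces $\eps^{-6}$ by $\eps^{-4}$ in the smooth case with exact gradients. It replaces $\eps^{-8}$ by $\eps^{-6}$ in the stochastic case and in the nonsmooth case.
\item The order $\kappa$ of the ratio in Theorem~\ref{thm:whole} and Corollary~\ref{cor:strong} cannot be lowered, since it is needed even for local convergence \cite{LFDJ22}.
\item For smooth strongly concave problems with $X=\R^n$, the bounds $O(\kappa^2\eps^{-2})$ and $O(\kappa^3\eps^{-4})$ of \cite{LJJ20} refer to the stronger measure $\|\nabla\Phi(x^t)\|$. Corollary~\ref{cor:strong} controls $\|\nabla\Phi\|$ at the proximal point of $x^t$, as in \cite{ZAG22}. We do not claim the same dependence on $\kappa$ for $\|\nabla\Phi(x^t)\|$.
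\end{enumerate}
\end{remark}

We finish by showing that, for smooth problems, Corollary~\ref{cor:concave} cannot be improved by any other choice of the step-sizes. The proof uses four examples, each of which excludes one range of $(\alpha,\beta)$.

\begin{theorem}{\bf (Lower bound for all constant step-sizes)}\label{thm:lower}
Let $L,D,\Delta,\eps>0$ and $\sigma\ge0$ satisfy $\eps\le LD/32$ and $\Delta\ge8\eps^2/L$. For every $\alpha,\beta>0$ there are a problem \eqref{P}, a starting point and unbiased gradient estimates with the following properties. The set $X$ is $\R$ or $\R^2$, the diameter of $Y$ is at most $D$, $f$ is concave in $y$, $\nabla f$ is $L$-Lipschitz on $X\times Y$, $\Phi(x^0)-\Phi_*\le\Delta$, and the variance is at most $\sigma^2$. Moreover, the iterates \eqref{scheme} almost surely satisfy
\[
\|\nabla\Psi(x^t)\|>\eps\quad\mbox{for all}\quad t\le\frac{L^3D^2\Delta}{150000\,\eps^4}\left(1+\frac{\sigma^2}{\eps^2}\right).
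\]
\end{theorem}
\begin{proof}
Let $\beta_0=\min\{4/L,\,256\eps^2/(L\sigma^2)\}$, with $\beta_0=4/L$ if $\sigma=0$. Gradients are exact unless stated otherwise. In Cases 1--3, no iterate is ever $\eps$-stationary.

Case 1: $\alpha\ge2/L$. Take $f(x,y)=\frac L2x^2$, $Y=[0,D]$ and $x^0=2\eps/L$. The initial gap is $2\eps^2/L$. The sequence $\{|x^t|\}$ is nondecreasing, and $|\nabla\Psi(x^t)|=\frac23L|x^t|\ge\frac43\eps$.

Case 2: $\beta\ge\beta_0$. Let $r=16\eps/L\le D/2$, $Y=[-r,r]$, $(x^0,y^0)=(0,r)$ and
\[
f(x,y)=2\eps x+\frac L4x^2-\frac L4\left(1+\frac12\sin\frac xr\right)y^2 .
\]
On $\R\times Y$ we have $|f_{xx}|\le\frac58L$, $|f_{xy}|\le\frac14L$ and $-\frac34L\le f_{yy}<0$. So $\nabla f$ is $L$-Lipschitz and $f$ is concave in $y$. Here $\Phi(x)=2\eps x+\frac L4x^2$, the initial gap is $4\eps^2/L$, and $\nabla\Psi(0)=\frac85\eps$.

Since $f_x(0,\pm r)=2\eps-Lr/8=0$, the $x$-iterates stay at $0$ as long as $|y^t|=r$. At such a point, $y^t+\beta f_y(0,y^t)=(1-\beta L/2)y^t$. If $\beta\ge4/L$, the projection returns $y^{t+1}=-y^t$. Otherwise $|1-\beta L/2|<1$ and $\beta\ge256\eps^2/(L\sigma^2)$. We then let $\zeta^t$ be the two-valued random variable of mean zero for which $(1-\beta L/2)y^t+\beta\zeta^t\in\{-r,r\}$. Its variance is
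\[
\frac{r^2\left(1-(1-\beta L/2)^2\right)}{\beta^2}\le\frac{Lr^2}\beta=\frac{256\,\eps^2}{L\beta}\le\sigma^2 .
\]
In both situations, $x^t=0$ for all $t$.

Case 3: $\alpha<2/L$, $\beta<\beta_0$ and $\alpha\ge36\eps^2\beta/(L^2D^2)$. Identify $\R^2$ with $\mathbb{C}$. Let $Y$ be the disc of radius $D/2$ centered at $0$, let $\gamma=4\eps/D\le L/8$, and take
\[
f(x,y)=\gamma\la x,y\ra-\tfrac12\alpha\gamma^2\|y\|^2 .
\]
The gradient is Lipschitz with modulus at most $\gamma+\alpha\gamma^2\le L$. Put $q=\alpha\beta\gamma^2\in(0,\frac18)$. As long as the projection is inactive, \eqref{scheme} multiplies $(x^t,y^t)\in\mathbb{C}^2$ by the matrix
\[
\begin{pmatrix}1&-\alpha\gamma\\ \beta\gamma&1-q\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $2-q$. It thus has an eigenvalue $\omega$ with $|\omega|=1$ and $|1-\omega|^2=q$. Start at the corresponding eigenvector $x^0=3\eps/L$, $y^0=(1-\omega)x^0/(\alpha\gamma)$. Then $\|y^0\|=\|x^0\|\sqrt{\beta/\alpha}\le D/2$. Hence the projection is never active, and $\|x^t\|=3\eps/L$ for all $t$.

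The initial gap is at most $\gamma\|x^0\|D/2=6\eps^2/L$. Exchanging the minimum in \eqref{Psi} with the maximum over $y$ gives $\Psi(x)=\max_{y\in Y}\{\gamma\la x,y\ra-\frac12(\alpha+\frac1{2L})\gamma^2\|y\|^2\}$. Consequently,
\[
\|\nabla\Psi(x^t)\|=\min\left\{\frac{\|x^t\|}{\alpha+\frac1{2L}},\ \frac{\gamma D}2\right\}\ge\frac65\eps .
\]

Case 4: none of the above holds. Then $\alpha<36\eps^2\beta_0/(L^2D^2)$. Take $f(x,y)=2\eps x+\frac L2\min\{x,0\}^2$, $Y=[0,D]$ and $x^0=\Delta/(4\eps)$. The initial gap is $\Delta/2+2\eps^2/L\le\Delta$. While $x^t\ge\eps/L$, we have $\nabla\Psi(x^t)=2\eps$ and $x^{t+1}=x^t-2\alpha\eps$. Since $x^0-\eps/L\ge\Delta/(8\eps)$, this is so for all $t\le\Delta/(16\alpha\eps^2)$. Finally, $1/\beta_0\ge\frac L{260}(1+\sigma^2/\eps^2)$, and therefore
\[
\frac\Delta{16\alpha\eps^2}\ge\frac{L^2D^2\Delta}{576\,\eps^4\beta_0}\ge\frac{L^3D^2\Delta}{150000\,\eps^4}\left(1+\frac{\sigma^2}{\eps^2}\right).\qedhere
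\]
\end{proof}

Corollary~\ref{cor:concave} with $M=0$ and Theorem~\ref{thm:lower} together establish \eqref{main}.

\section{Concluding remarks}\label{sec5}

We have built a merit function for gradient descent ascent by averaging a corrected objective value, similar in form to that of \cite{LP16}, over the past iterates. This gives the exact order of the complexity of the method with constant step-sizes on smooth nonconvex-concave problems, with exact or stochastic gradients. It also shows that a step-size ratio of order $\kappa$ suffices globally in the strongly concave case. No attempt was made to optimize the numerical constants.

Theorem~\ref{thm:lower} concerns the iterates of \eqref{scheme} and is not a lower bound for all first-order methods. With exact gradients, accelerated multi-loop methods remain faster \cite{TJNO19}. We do not know whether time-varying step-sizes can improve on \eqref{main}, or whether the bound of Corollary~\ref{cor:strong} also holds for $\|\nabla\Phi(x^t)\|$.

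\end{document}
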